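\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoA}{Theorem A}
\newtheorem*{theoB}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\mD}{\mathcal{D}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\diag}{\operatorname{diag}}

\title{Shimura varieties whose general member \\ is a quotient of a hyperelliptic Jacobian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
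\maketitle

\begin{abstract}
We determine the totally geodesic subvarieties of $\mA_g$ of dimension at least $3$ whose very general member is a quotient of a hyperelliptic Jacobian of arbitrary genus. Up to isogeny there are exactly two, parameterizing abelian surfaces and products of three elliptic curves. We also describe all hyperelliptic curves which generate a product of three abelian varieties moving in independent one-parameter families.
\end{abstract}

\noindent\textit{2020 Mathematics Subject Classification}: 14K12, 14G35, 14H40.

\noindent\textit{Keywords}: hyperelliptic curve, Kummer variety, Shimura variety.

\section{Introduction}

Rational curves on the Kummer variety $A/\{\pm1\}$ correspond to hyperelliptic curves on the abelian variety $A$. Let us say that $A$ is \emph{H-dominated} if it is a quotient of a hyperelliptic Jacobian. For a simple $A$, this means precisely that $A/\{\pm1\}$ contains a rational curve.

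The general abelian surface is H-dominated, whereas Pirola proved that the very general abelian variety of dimension $g\ge3$ is not, see \cite{Pi89} and \cite{JO96}. His theorem leaves open the case of abelian varieties with extra endomorphisms or Hodge classes, that is, of the very general member of a Shimura subvariety $Z\subset\mA_g$. The difficulty is that the genus of the hyperelliptic curve is not bounded in terms of $Z$.

Several partial answers are available. Naranjo and Pirola exclude all subvarieties of $\mA_g$, $g \ge 3$, of dimension at least $2g$, see \cite{NP18}. Im, Larsen and Zhan show that a very general product of seven or more elliptic curves is not H-dominated, and deduce that Pirola's theorem holds for certain Shimura varieties of unitary type, see \cite{ILZ20}. The case where $A$ is itself a hyperelliptic Jacobian, of dimension $g>7$, is excluded in \cite{LZ14} and \cite{CLZ15}.

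Here we solve the problem for all Shimura subvarieties of dimension at least $3$, whatever their type, and more generally for all totally geodesic subvarieties of dimension at least $3$.

We begin with products. Let $t_1,t_2,t_3$ be indeterminates, let $k$ be an algebraic closure of $\CC(t_1,t_2,t_3)$ and let $k_i\subset k$ be the algebraic closure of $\CC(t_i)$. Given a squarefree polynomial $f\in\CC[s]$ of degree $2h\ge2$ and an element $a\in k\setminus\CC$, we write $X_{f,a}$ for the genus $h$ curve $y^2=f(s)(s-a)$.

\begin{theoA}[see Theorem \ref{thm.A}]
For $i=1,2,3$ let $B_i$ be a non-constant abelian variety over $k_i$. Then $B_1\times B_2\times B_3$ is H-dominated over $k$ if and only if there exist a single polynomial $f$ and elements $a_i\in k_i\setminus\CC$ such that each $B_i$ is isogenous to the Jacobian of $X_{f,a_i}$.

Moreover, every hyperelliptic curve with an odd generating map to $B_1\times B_2\times B_3$, birational onto its image, has genus $4h+1$ and is given by
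\[
y_i^2=f(s)(s-a_i),\qquad i=1,2,3,
\]
for some such $f,a_1,a_2,a_3$.
\end{theoA}

In particular, the Kummer threefold of a very general product of three elliptic curves contains, up to isogenies and translations, just one rational curve which is not contracted by any of the three projections, see Corollary \ref{cor.kummer}. Our main result is the following.

\begin{theoB}[see Theorem \ref{thm.B}]
Let $Z\subset\mA_g$ be a totally geodesic subvariety and let $A$ be its very general member.
\begin{itemize}
\item[$\boldsymbol{(i)}$] If $\dim Z\ge3$, then $A$ is H-dominated if and only if either $Z=\mA_2$, or $g=\dim Z=3$ and $A$ is isogenous to a product of three elliptic curves.
\item[$\boldsymbol{(ii)}$] If $\dim Z=2$, $g\ge3$ and $A$ is H-dominated, then either $g=3$ and $Z$ is a Picard modular surface, or $A$ is isogenous to $A_0\times B_1\times B_2$, where $A_0$ is fixed and $B_1,B_2$ move in independent one-parameter families.
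\end{itemize}
\end{theoB}

Thus Pirola's theorem holds for every Shimura variety of dimension at least $2$ whose very general member is simple of dimension at least $4$. Both alternatives in $(ii)$ occur. However, we do not decide which Picard modular surfaces and which products of two curves actually appear, and for $\dim Z=1$ we obtain only a necessary condition, see Remark \ref{rem.open}.

The plan of the paper is the following. Section \ref{sec.flat} contains two rigidity statements, which are forms of results in \cite{Pi89} and \cite{LZ13}. In Section \ref{sec.prod} we prove Theorem A. Rigidity yields three commuting derivations of the function field of the curve. Their common kernel defines a fixed curve, over which our curve is a fibre product, and Hurwitz formula leaves only one possibility. In Section \ref{sec.geod} we prove Theorem B, by showing that a tangent vector to $Z$ of corank at least $2$ forces a splitting over $\QQ$. Two standard properties of the curves $X_{f,a}$ are checked in the Appendix.

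\bigskip
\noindent\textbf{Notation and conventions.} The ground field is $\CC$, unless another algebraically closed field of characteristic $0$ is specified.

A \emph{hyperelliptic curve} is a smooth projective curve $C$ of positive genus, together with an involution $\iota$ such that $C/\iota\cong\PP^1$. A morphism $\varphi\colon C\to A$ to an abelian variety is \emph{odd} if $\varphi\circ\iota=-\varphi$. It is \emph{generating} if its image lies in no translate of a proper abelian subvariety. Taking a Weierstrass point as base point, we see that $A$ is H-dominated if and only if it receives an odd generating map. The normalization of $\varphi(C)$ is again hyperelliptic, so $\varphi$ can be chosen birational onto its image.

An abelian variety over an extension of $\CC$ is \emph{constant} if it is isogenous to one defined over $\CC$. Quotients of constant abelian varieties are constant.

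Given an abelian scheme over an irreducible variety, the odd generating maps to its fibres are parameterized by countably many varieties. Hence the very general fibre is H-dominated if and only if the geometric generic fibre is. In that case $C$ and $\varphi$ spread out to a smooth family after a dominant, quasi-finite base change.

We denote by $\mathfrak H_g$ the Siegel space and by $\mA_g$ the moduli space of principally polarized abelian varieties. Our question is invariant under isogeny, so other polarizations give nothing new. A closed irreducible algebraic subvariety $Z\subset\mA_g$ is \emph{totally geodesic} if it is the image of a connected, complete, totally geodesic complex submanifold $\mD\subset\mathfrak H_g$. Every Shimura subvariety is totally geodesic, see \cite{Mo98}.

\section{Hyperelliptic families with flat differentials}\label{sec.flat}

The results needed later are Propositions \ref{prop.rigid} and \ref{prop.flat}. Both rest on the following observation.

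\begin{proposition}\label{prop.2form}
Let $\mC\to T$ be a smooth family of hyperelliptic curves over a smooth curve or a disk. Then every $\iota$-invariant regular $2$-form on $\mC$ is zero.
\end{proposition}
\begin{proof}
If $t$ is a local parameter on $T$, such a form can be written as $dt\wedge\alpha$, where $\alpha$ is an invariant section of $\omega_{\mC/T}$. Since $\iota$ acts as $-1$ on the regular $1$-forms of each fibre, we have $\alpha=0$.
\end{proof}

The next statement is Pirola's rigidity theorem, see \cite{Pi89} and \cite{JO96}. We include the proof of the form that we use.

\begin{proposition}\label{prop.rigid}
Let $k_0\subset k$ be algebraically closed fields, let $B$ be an abelian variety over $k_0$ and let $\varphi\colon C\to B_k$ be a non-constant odd map from a hyperelliptic curve over $k$. Then the curve $\varphi(C)$ is defined over $k_0$.
\end{proposition}
\begin{proof}
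Spread out $\varphi$ to a map $\Phi\colon\mC\to B$, where $\mC$ is a smooth family of hyperelliptic curves over a smooth irreducible $k_0$-variety $T$. We must show that the image of $\Phi$ is a curve. If it is not, we may replace $T$ by a smooth curve so that the image of $\Phi$ is a surface. Then some translation invariant $2$-form on $B$ has non-zero pullback to $\mC$. This pullback is $\iota$-invariant because $\Phi$ is odd, contradicting Proposition \ref{prop.2form}.
\end{proof}

Lu and Zuo proved that the flat part of the Hodge bundle of a semistable hyperelliptic fibration has finite monodromy, see \cite[Theorem 5.1]{LZ13}. We need a local counterpart, which follows from an argument of Castelnuovo--de Franchis type.

\begin{proposition}\label{prop.flat}
Let $\mC\to\Delta$ be a smooth family of hyperelliptic curves over a disk, and identify all the spaces $H^1(C_t,\QQ)$ with a single space $H$. Let $U\subset H_\CC$ be a subspace such that
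\[
\dim U\ge2,\qquad U\subset H^{1,0}(C_t)\ \text{ for all }t.
\]
Then, after shrinking $\Delta$ around $0$, there is a rational subspace $W\subset H$ which is a Hodge substructure for all $t$, such that $W^{1,0}$ is independent of $t$ and contains $U$.
\end{proposition}
\begin{proof}
Let $\omega_1,\dots,\omega_m$ be a basis of $U$ and let $w(t)\in C_t$ be a section made of Weierstrass points. Integrating $\omega_j$ along the fibres, starting from $w(t)$, we obtain a multivalued holomorphic function on $\mC$ whose periods are constant. Its differential $\tilde\omega_j$ is a closed holomorphic $1$-form, which restricts to $\omega_j$ on each fibre and satisfies $\iota^*\tilde\omega_j=-\tilde\omega_j$. By Proposition \ref{prop.2form} all the products $\tilde\omega_i\wedge\tilde\omega_j$ vanish.

Hence $\tilde\omega_2=x\,\tilde\omega_1$ for a meromorphic function $x$, which is non-constant on every fibre. Differentiating gives $dx\wedge\tilde\omega_1=0$. So $\tilde\omega_j=r_j\,dx$ for meromorphic functions $r_j$, and $dr_j\wedge dx=0$.

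Near a general point of $C_0$ the pair $(x,t)$ is a coordinate system, and the $r_j$ depend only on $x$. Therefore, for small $t$, the images of the curves $C_t$ under $\psi=(x,r_1,\dots,r_m)$ share an analytic arc, and they are all the same algebraic curve. Let $C'$ be its smooth projective model and let $\psi_t\colon C_t\to C'$ be the induced map. The form $r_j\,dx$ on $C'$ pulls back to $\omega_j$, so it is holomorphic.

A basis of $H_1(C_0,\ZZ)$ is represented by loops avoiding the finitely many points at which $\psi$ is not holomorphic or maps to a singular point of the image curve. Moving these loops to nearby fibres shows that $\psi_t^*\colon H^1(C',\QQ)\to H$ does not depend on $t$. Its image is the required $W$.
\end{proof}

\section{Hyperelliptic curves on a product of three factors}\label{sec.prod}

We keep the fields $k_i\subset k$ of the Introduction. In this section $\{i,j,l\}=\{1,2,3\}$, and $k_{jl}$ is the algebraic closure of $k_jk_l$ in $k$. Let $B_i$ be a non-constant abelian variety over $k_i$ and let
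\[
\varphi=(\varphi_1,\varphi_2,\varphi_3)\colon C\longrightarrow B_1\times B_2\times B_3
\]
be an odd generating map defined over $k$, birational onto its image. Set $L=k(C)$.

By Proposition \ref{prop.rigid} the curve $\varphi_i(C)$ is defined over $k_i$. Let $M_i\subset L$ be its function field over $k_i$. Likewise, $(\varphi_j,\varphi_l)(C)$ is defined over $k_{jl}$, with function field $M_{jl}=k_{jl}M_jM_l$. We have $L=kM_1M_2M_3$.

The element $t_i$ is transcendental over $M_{jl}$, and $L$ is algebraic over $M_{jl}(t_i)$. So there is a unique derivation $D_i$ of $L$ such that
\[
D_i(M_{jl})=0,\qquad D_i(t_i)=1.
\]
It preserves $k$, on which it acts as $\partial/\partial t_i$. Let us define
\[
N_i=\ker D_j\cap\ker D_l\supset M_i,\qquad N_0=\ker D_1\cap\ker D_2\cap\ker D_3.
\]

\begin{proposition}\label{prop.integral}
The derivations $D_i$ commute with each other and with $\iota$. Moreover $N_0\neq\CC$.
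\end{proposition}
\begin{proof}
The derivation $[D_i,D_j]$ kills $M_l(t_i,t_j)$. Since $L$ is algebraic over this field, $[D_i,D_j]=0$. The involution $\iota$ preserves $M_{jl}$ and fixes $t_i$, so $\iota D_i\iota=D_i$ by uniqueness.

Now take $x\in M_1\setminus k_1$. The elements $x,t_1$ are algebraically independent over $\CC$. They are algebraically dependent over $\ker D_1$, because this field contains $M_{23}$. Choose a relation
\[
\sum c_{ab}\,x^at_1^b=0,\qquad c_{ab}\in\ker D_1,
\]
with as few non-zero terms as possible and with one coefficient equal to $1$. The derivations $D_2,D_3$ kill $x,t_1$ and preserve $\ker D_1$. Applying either of them gives a shorter relation, which must be trivial. So all the $c_{ab}$ lie in $N_0$, and they do not all lie in $\CC$.
\end{proof}

We recall a standard fact of differential algebra: if a set of derivations of $L$ preserves a subfield $k$, then the constants of $L$ are linearly disjoint from $k$ over the constants of $k$, see \cite[Chapter II, \S1]{Ko73}. Thus $N_i$ is linearly disjoint from $k$ over $k_i$, and $N_0$ is linearly disjoint from $k$ over $\CC$. Since $kN_i$ and $kN_0$ are subfields of $L$ different from $k$, it follows that $N_i$ is the function field of a smooth projective curve $C_i$ over $k_i$, and $N_0$ is the function field of a smooth projective curve $C_0$ over $\CC$. After extending scalars to $k$ we obtain $\iota$-equivariant finite maps
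\[
C\longrightarrow C_i\stackrel{\pi_i}{\longrightarrow}C_0.
\]
Both $\pi_i$ and the action of $\iota$ on $C_i$ are defined over $k_i$, while the action of $\iota$ on $C_0$ is defined over $\CC$.

The map $\varphi_i$ factors through $C_i$. Hence $\iota$ acts non-trivially on $C_i$. Furthermore $B_i$ is a non-constant quotient of the Jacobian of $C_i$, so
\[
d_i:=\deg\pi_i\ge2.
\]

\begin{definition}
A point of $C_0(k)$ is \emph{moving} if it does not belong to $C_0(\CC)$. We denote by $m_i$ the degree of the part of the ramification divisor of $\pi_i$ which lies over moving points.
\end{definition}

The branch points of $\pi_i$ belong to $C_0(k_i)$, and $k_i\cap k_j=\CC$. So a moving branch point of $\pi_i$ is not a branch point of $\pi_j$ or $\pi_l$.

\begin{proposition}\label{prop.fibre}
The following holds:
\begin{itemize}
\item[$\boldsymbol{(i)}$] every intermediate cover $C\to C'\to C_0$ with $\deg(C'\to C_0)>1$ has a moving branch point in $C_0$; in particular $m_i\ge1;$
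\item[$\boldsymbol{(ii)}$] $C$ is the normalization of $C_1\times_{C_0}C_2\times_{C_0}C_3$.
\end{itemize}
\end{proposition}
\begin{proof}
$(i)$ In characteristic $0$, the finite \'etale covers of a variety do not change under an extension of algebraically closed fields. So if $C'\to C_0$ has no moving branch point, then $k(C')=kN'$ for a subfield $N'\subset L$ which is finite over $N_0$. A derivation that kills $N_0$ also kills $N'$. Hence $N'=N_0$ and $C'=C_0$.

$(ii)$ Let $G$ be the Galois group of the Galois closure of $C\to C_0$, and let $\Omega_i$ be the transitive $G$-set of cardinality $d_i$ corresponding to $\pi_i$. Let $G_i$ be the normal subgroup generated by the inertia groups over the moving branch points of $\pi_i$. It acts trivially on $\Omega_j$ and $\Omega_l$. The quotient $\Omega_i/G_i$ defines an intermediate cover without moving branch points, so $G_i$ is transitive on $\Omega_i$ by $(i)$.

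Therefore $G$ is transitive on $\Omega_1\times\Omega_2\times\Omega_3$, that is, the fibre product is irreducible. Its function field contains $kM_1M_2M_3=L$, and the claim follows.
\end{proof}

\begin{proposition}\label{prop.hurwitz}
We have
\begin{equation}\label{eq.hurwitz}
\frac{m_j}{d_j}+\frac{m_l}{d_l}<\frac{4}{d_i}.
\end{equation}
\end{proposition}
\begin{proof}
By Proposition \ref{prop.fibre}, the map $\rho\colon C/\iota\to C_i/\iota$ has degree $d_jd_l$. Both curves are rational, so the ramification divisor of $\rho$ has degree $2d_jd_l-2$.

Let $b$ be a moving branch point of $\pi_j$. The maps $\pi_i,\pi_l$ are \'etale over $b$. Hence the points of $C$ over $b$ are the triples $p=(p_1,p_2,p_3)$ of points of $C_1,C_2,C_3$ over $b$, and the ramification index of $C\to C_i$ at $p$ equals that of $\pi_j$ at $p_j$.

The fixed points of $\iota$ on $C_i$ are defined over $k_i$, whereas $b\notin C_0(k_i)$. So neither $p_i$ nor $p$ is fixed by $\iota$, and $\rho$ has the same ramification index at the image of $p$. The same applies to the moving branch points of $\pi_l$. Since $C\to C/\iota$ has degree $2$, we obtain
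\[
\tfrac12\,(d_id_lm_j+d_id_jm_l)\le2d_jd_l-2,
\]
which gives \eqref{eq.hurwitz}.
\end{proof}

\begin{proposition}\label{prop.degree2}
The involution $\iota$ acts trivially on $C_0$, and $d_1=d_2=d_3=2$.
\end{proposition}
\begin{proof}
We may assume that $d_1$ is the largest of the three degrees. Then \eqref{eq.hurwitz} gives $m_2+m_3\le3$, so we may also assume $m_3=1$.

The unique moving branch point of $\pi_3$ is then fixed by $\iota$. But a non-trivial automorphism of $C_0$ defined over $\CC$ has no moving fixed points. Hence $\iota$ is trivial on $C_0$.

Consequently each $\pi_i$ factors through $C_i/\iota$, and $d_i$ is even. If $d_i>2$, then $C_i/\iota\to C_0$ is ramified over a moving point by Proposition \ref{prop.fibre}, so $m_i\ge2$. In particular $d_3=2$, and \eqref{eq.hurwitz} becomes
\[
\frac{d_1m_2}{d_2}+\frac{d_1}{2}<4.
\]
Suppose $d_1\ge4$. The second summand is then at least $2$. So is the first, because either $d_2=2$, or $m_2\ge2$ and $d_1\ge d_2$. This is a contradiction, hence $d_1=2$.
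\end{proof}

We can now identify the curve $C$.

\begin{theorem}\label{thm.A}
For $i=1,2,3$ let $B_i$ be a non-constant abelian variety over $k_i$. Then $B_1\times B_2\times B_3$ is H-dominated over $k$ if and only if there exist a squarefree $f\in\CC[s]$ of degree $2h\ge2$ and elements $a_i\in k_i\setminus\CC$ such that each $B_i$ is isogenous to the Jacobian of $X_{f,a_i}$. In particular, each $B_i$ is then simple.

Moreover, every hyperelliptic curve with an odd generating map to the product, birational onto its image, has genus $4h+1$ and is given by
\begin{equation}\label{eq.curve}
y_i^2=f(s)(s-a_i),\qquad i=1,2,3,
\end{equation}
for some such $f,a_1,a_2,a_3$. Its map to $B_i$ factors through $X_{f,a_i}$.
\end{theorem}
\begin{proof}
Let $C$ be as above. By Propositions \ref{prop.fibre} and \ref{prop.degree2} we have $C_0\cong\PP^1$, and $C\to C_0$ is a $(\ZZ/2\ZZ)^3$-cover, with $\iota$ inducing the covering involution of each $\pi_i$. Thus $C/\iota\to C_0$ is a $(\ZZ/2\ZZ)^2$-cover. It is branched exactly at the points which are branch points of some, but not all, of the $\pi_i$.

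Since $C/\iota$ is rational, there are exactly three such points. Every moving branch point is one of them, and each $\pi_i$ has at least one. So $\pi_i$ has exactly one moving branch point $a_i$, and its remaining branch points form a set $\Sigma\subset\PP^1(\CC)$ which is independent of $i$. The cardinality of $\Sigma$ is odd, say $2h+1$, and $h\ge1$ because $C_i$ has positive genus.

Placing one point of $\Sigma$ at infinity, we get $C_i=X_{f,a_i}$ and the equations \eqref{eq.curve}. The Weierstrass points of $C$ are the $4(2h+1)$ points over $\Sigma$, so its genus is $4h+1$. The Jacobian of $C_i$ is simple by Proposition \ref{prop.app}, hence it is isogenous to its quotient $B_i$.

Conversely, consider the curve \eqref{eq.curve} and the involution changing the signs of all the $y_i$. The quotient is a $(\ZZ/2\ZZ)^2$-cover of $\PP^1$ branched at $a_1,a_2,a_3$, so it is rational. The differentials of the three curves $X_{f,a_i}$ lie in distinct eigenspaces for $(\ZZ/2\ZZ)^3$. Hence the Jacobian of \eqref{eq.curve} surjects onto the product of their Jacobians.
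\end{proof}

The construction in the last paragraph is not new: such covers are a standard source of decomposable Jacobians and of simultaneous quadratic twists, see for instance \cite{BS24}. The point of Theorem \ref{thm.A} is that there is no other.

\begin{corollary}\label{cor.kummer}
Let $E_1,E_2,E_3$ be complex elliptic curves whose $j$-invariants are algebraically independent over $\QQ$. Let $R\subset(E_1\times E_2\times E_3)/\{\pm1\}$ be a rational curve which dominates each $E_i/\{\pm1\}$. Then there are Legendre curves $E_i'\colon y_i^2=s(s-1)(s-a_i)$ such that $R$ is the image of the curve $E_1'\times_{\PP^1}E_2'\times_{\PP^1}E_3'$, of geometric genus $5$, under a product of isogenies $E_i'\to E_i$ followed by a $2$-torsion translation.
\end{corollary}
\begin{proof}
Choose a field isomorphism $k\cong\CC$ sending $t_i$ to a Legendre parameter of $E_i$. The preimage of $R$ is irreducible, since an abelian variety contains no rational curves, and its normalization is hyperelliptic. It generates the product, because the $E_i$ are pairwise non-isogenous. Now apply Theorem \ref{thm.A}. Here $h=1$, so we may take $f=s(s-1)$.
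\end{proof}

\section{Totally geodesic subvarieties}\label{sec.geod}

Let $Z\subset\mA_g$ be a totally geodesic subvariety of positive dimension, image of $\mD\subset\mathfrak H_g$, whose very general member is H-dominated. There is a smooth irreducible variety $T$, quasi-finite and dominant over $Z$, carrying the corresponding abelian scheme and a smooth family of hyperelliptic curves with odd generating maps to its fibres. Near a general point, the period map identifies $T$ with a neighbourhood of a point $o\in\mD$.

Set $H=H^1(A_o,\QQ)$ and $V=H^{1,0}(A_o)$, and choose an orthonormal basis of $V$ for the Hodge metric. We use the bounded realization of $\mathfrak H_g$ centred at $o$, for which we refer to \cite[Chapter II]{Sa80}. The facts we need are the following.
\begin{itemize}
\item The points of $\mathfrak H_g$ are the complex symmetric matrices $\xi$ with $\bar\xi\xi<1$. Viewing $\xi$ as a linear map $V\to\bar V$, we have
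\begin{equation}\label{eq.graph}
H^{1,0}(A_\xi)=\{v+\xi v\mid v\in V\}\subset H_\CC.
\end{equation}
A unitary change of basis $u$ replaces $\xi$ by ${}^tu\,\xi\,u$.
\item $\mD$ is the intersection of this domain with a complex linear subspace $\fp$ of dimension $\dim Z$, which is a \emph{subtriple}, namely
\begin{equation}\label{eq.triple}
\xi\bar\eta\zeta+\zeta\bar\eta\xi\in\fp\qquad\text{for all }\xi,\eta,\zeta\in\fp.
\end{equation}
\end{itemize}

Let us call a subspace $U\subset V$ \emph{rational} if $U\oplus\bar U\subset H_\CC$ is defined over $\QQ$. There are only countably many rational subspaces. Sums and orthogonal complements of rational subspaces are rational.

\begin{proposition}\label{prop.kernel}
Let $\xi\in\fp$ be such that $\dim\ker\xi\ge2$. Then
\begin{itemize}
\item[$\boldsymbol{(i)}$] $\ker\xi$ is rational$;$
\item[$\boldsymbol{(ii)}$] $\ker\xi$ is stable under $\bar\eta\zeta$ for all $\eta,\zeta\in\fp$.
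\end{itemize}
\end{proposition}
\begin{proof}
$(i)$ Restrict our family of curves to the small disk $t\mapsto t\xi$ in $\mD$. The generating maps embed $H$ as a subvariation of Hodge structure of $H^1(C_t,\QQ)$. By \eqref{eq.graph}, the space $U=\ker\xi$ is of type $(1,0)$ for all $t$.

Let $W$ be given by Proposition \ref{prop.flat}. Then $W\cap H$ is a rational Hodge substructure whose $(1,0)$-part contains $U$ and is independent of $t$. For $t\ne0$ this part is contained in $H^{1,0}(A_o)\cap H^{1,0}(A_{t\xi})=\ker\xi$. So it equals $U$.

$(ii)$ For $\eta\in\fp$ and $\tau\in\mathbb R$, consider the unitary matrix $u_\tau=\exp(\sqrt{-1}\,\tau\,\bar\eta\eta)$. The one-parameter group $\zeta\mapsto{}^tu_\tau\,\zeta\,u_\tau$ has infinitesimal generator $\zeta\mapsto\sqrt{-1}\,(\eta\bar\eta\zeta+\zeta\bar\eta\eta)$, so it preserves $\fp$ by \eqref{eq.triple}.

By $(i)$ all the subspaces $u_\tau^{-1}(\ker\xi)$ are rational. They vary continuously in a countable set, so they do not depend on $\tau$. Thus $\ker\xi$ is stable under $\bar\eta\eta$, and the claim follows by polarization.
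\end{proof}

The next statement is an elementary case of the Peirce decomposition.

\begin{proposition}\label{prop.minimal}
Let $\fq$ be a non-zero subtriple and let $e\in\fq$ be a non-zero element of minimal rank $r$. After rescaling $e$ and making a unitary change of basis, we have $e=\diag(I_r,0)$, and the upper left $r\times r$ block of every element of $\fq$ is scalar.
\end{proposition}
\begin{proof}
By Takagi's factorization we may assume $e=\diag(\sigma_1,\dots,\sigma_r,0,\dots,0)$ with $\sigma_i>0$. The element $e\bar ee-\sigma_1^2e\in\fq$ has rank less than $r$, so it vanishes. Hence all the $\sigma_i$ are equal, and we rescale them to $1$.

If $\zeta\in\fq$ has upper left block $\zeta'$, then $e\bar\zeta e=\diag(\bar\zeta',0)$ lies in $\fq$. For an eigenvalue $\lambda$ of $\bar\zeta'$, the element $e\bar\zeta e-\lambda e$ has rank less than $r$. So $\bar\zeta'=\lambda I_r$.
\end{proof}

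From now on $r$ is the minimal rank of a non-zero element of $\fp$. If $r=g$, Proposition \ref{prop.minimal} gives $\dim Z=1$. We analyze separately the cases $r=g-1$ and $r\le g-2$.

\begin{proposition}\label{prop.corank1}
Assume $r=g-1$, $g\ge3$ and $\dim Z\ge2$. Then $g=3$ and $Z$ is a Picard modular surface, that is, $\dim Z=2$ and its members have multiplication by an imaginary quadratic field with signature $(2,1)$.
\end{proposition}
\begin{proof}
Take $e=\diag(I_{g-1},0)$ as in Proposition \ref{prop.minimal}. Every $\zeta\in\fp$ can be written as
\[
\zeta=\lambda e+\eta+\diag(0,c),\qquad
\eta=\begin{pmatrix}0&v\\{}^tv&0\end{pmatrix},\quad v\in\CC^{g-1}.
\]
Since $\eta=e\bar e\zeta+\zeta\bar ee-2\lambda e$, all three summands belong to $\fp$. The last one has rank at most $1<r$, so $c=0$.

As $\dim\fp\ge2$, we have $v\ne0$ for some $\zeta$. Then $\eta$ has rank $2$, which forces $g=3$. Moreover $\eta\bar e\eta=\diag(0,0,{}^tvv)$ lies in $\fp$, so ${}^tvv=0$. Hence the vectors $v$ which occur form an isotropic line in $\CC^2$, and $\dim\fp=2$. As a space of quadratic forms, $\fp$ is spanned by $\ell\ell'$ and $\ell x_3$, where $\ell=x_1\pm\sqrt{-1}\,x_2$ and $\ell'=x_1\mp\sqrt{-1}\,x_2$. In other words, there is an orthogonal decomposition $V=V'\oplus V''$, with $\dim V'=1$ and $\dim V''=2$, such that $\fp$ consists of all the symmetric matrices whose diagonal blocks vanish.

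Regard $\fp$ and $\bar\fp$ as spaces of nilpotent endomorphisms of $H_\CC=V\oplus\bar V$. They generate a Lie algebra $\mathfrak g\cong\mathfrak{sl}_3$, acting on $V'\oplus\bar V''$ and on $V''\oplus\bar V'$ by the standard representation and by its dual. So the commutant $\mathcal E$ of $\mathfrak g$ is $\CC\times\CC$, and complex conjugation exchanges the two factors.

The monodromy of $T$ preserves $\mD$. It therefore normalizes $\mathfrak g$, which is the complexified Lie algebra of the group of transvections of $\mD$. After replacing $T$ by a cover of degree at most $2$, the monodromy commutes with $\mathcal E$. Conversely, by the theorem of the fixed part \cite[4.1.2]{De71}, the monodromy invariant endomorphisms form a constant variation of Hodge structure. Hence they commute with $\fp$ and $\bar\fp$, so they lie in $\mathcal E$.

It follows that $\mathcal E$ is defined over $\QQ$. Its rational points form an imaginary quadratic field, which acts on $V'$ and $V''$ through conjugate embeddings.
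\end{proof}

\begin{proposition}\label{prop.split}
Assume $r\le g-2$ and set $d=\dim Z$. Then there exist an abelian variety $A_0$, possibly zero, and non-zero abelian schemes $\mathcal B_i\to T_i$ over curves, $1\le i\le d$, with the following properties:
\begin{itemize}
\item[$\boldsymbol{(i)}$] after shrinking $T$ and replacing it by a finite cover, there is a dominant map $T\to T_1\times\dots\times T_d$ such that the abelian variety over a point with image $(t_1,\dots,t_d)$ is isogenous to
\[
A_0\times\mathcal B_{1,t_1}\times\dots\times\mathcal B_{d,t_d};
\]
\item[$\boldsymbol{(ii)}$] at a general point of $T_i$, the Kodaira--Spencer map $H^{1,0}\to H^{0,1}$ of $\mathcal B_i$ is an isomorphism.
\end{itemize}
\end{proposition}
\begin{proof}
Take $e_1=\diag(I_r,0)$ as in Proposition \ref{prop.minimal} and set $V_1=(\ker e_1)^\perp$. By Proposition \ref{prop.kernel}, $V_1$ is rational and $\bar e_1\zeta$ preserves $\ker e_1$ for all $\zeta\in\fp$. The latter condition says that every $\zeta$ is block diagonal. Hence $\fp=\CC e_1\oplus\fq$, where $\fq$ is a subtriple supported on $V_1^\perp$.

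If $\fq\ne0$, apply Proposition \ref{prop.minimal} to $\fq$ on the space $V_1^\perp$. We get an element $e_2$, and we set $V_2=(\ker e_2)^\perp\subset V_1^\perp$. There are two possibilities:
\begin{itemize}
\item $V_2=V_1^\perp$. Then $V_2$ is rational and $\fq=\CC e_2$.
\item $V_2\ne V_1^\perp$. Then the kernel of $e_2$ in $V$ strictly contains $V_1$, so it has dimension at least $2$. As before, $V_2$ is rational and $\CC e_2$ splits off.
\end{itemize}
Continuing in this way, we obtain an orthogonal decomposition $V=V_0\oplus V_1\oplus\dots\oplus V_d$ into rational subspaces, and $\fp=\CC e_1\oplus\dots\oplus\CC e_d$, where $e_i$ is supported and non-degenerate on $V_i$.

By \eqref{eq.graph}, each $V_i\oplus\bar V_i$ defines a rational Hodge substructure at every point $\sum z_ie_i$ of $\mD$. It is constant for $i=0$. For $i\ge1$ it depends only on $z_i$, and its Kodaira--Spencer map at $o$ is $e_i$.

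The corresponding projectors are rational endomorphisms of the very general fibre. So, after a finite cover of $T$, they define polarized abelian subschemes, which we endow with level structures. For $i\ge1$ the classifying map of the $i$-th subscheme is algebraic and has generic rank one. Hence, after shrinking $T$, its image is a smooth curve $T_i$ in a fine moduli space. Since $z_1,\dots,z_d$ are local coordinates on $T$, the map $T\to\prod T_i$ is dominant.
\end{proof}

Combining these propositions with Theorem \ref{thm.A} we obtain the classification.

\begin{theorem}\label{thm.B}
Let $Z\subset\mA_g$ be a totally geodesic subvariety and let $A$ be its very general member.
\begin{itemize}
\item[$\boldsymbol{(i)}$] If $\dim Z\ge3$, then $A$ is H-dominated if and only if either $Z=\mA_2$, or $g=\dim Z=3$ and $A$ is isogenous to a product of three elliptic curves.
\item[$\boldsymbol{(ii)}$] If $\dim Z=2$, $g\ge3$ and $A$ is H-dominated, then either $g=3$ and $Z$ is a Picard modular surface, or $A$ is isogenous to $A_0\times B_1\times B_2$, where $A_0$ is fixed and $B_1,B_2$ move in independent one-parameter families.
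\end{itemize}
\end{theorem}
\begin{proof}
Part $(ii)$ follows from Propositions \ref{prop.corank1} and \ref{prop.split}.

Let $d=\dim Z\ge3$ and let $A$ be H-dominated. If $g=2$ then $Z=\mA_2$. If $g\ge3$, Propositions \ref{prop.minimal} and \ref{prop.corank1} give $r\le g-2$, so Proposition \ref{prop.split} applies. Fix very general points $t_4,\dots,t_d$ and consider the complex abelian variety
\[
A'=A_0\times\mathcal B_{4,t_4}\times\dots\times\mathcal B_{d,t_d}.
\]
For $i\le3$ let $B_i$ be the geometric generic fibre of $\mathcal B_i$, which is non-constant. Then the product $(A'\times B_1)\times B_2\times B_3$ is H-dominated. By Theorem \ref{thm.A} the factor $A'\times B_1$ is simple. Thus $A'=0$, that is, $d=3$ and $A_0=0$.

By the same theorem, each $B_i$ is isogenous to the Jacobian of some $X_{f,a_i}$. Its Kodaira--Spencer map then has rank at most $1$, by Proposition \ref{prop.app}. This map is an isomorphism by Proposition \ref{prop.split}, so $\dim B_i=1$.

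Conversely, the general member of $\mA_2$ is a hyperelliptic Jacobian. If $g=\dim Z=3$ and $A$ is isogenous to a product of three elliptic curves, then their moduli are independent, and $A$ is H-dominated by Theorem \ref{thm.A} with $f=s(s-1)$.
\end{proof}

\begin{corollary}\label{cor.simple}
Let $Z\subset\mA_g$ be a totally geodesic subvariety with $\dim Z\ge2$ and $g\ge3$, which is not a Picard modular surface. If its very general member $A$ is simple, then $A/\{\pm1\}$ contains no rational curves.
\end{corollary}

This applies to all Hilbert modular varieties of dimension at least $3$. It also applies to all unitary Shimura varieties attached to an imaginary quadratic field and a signature $(a,b)$ with $ab>0$ and $a+b\ge4$, for instance to abelian fourfolds of Weil type. The very general members of these families are simple by \cite{Sh63}.

\begin{remark}\label{rem.open}
The exception in Corollary \ref{cor.simple} is necessary. The curves $y^2=x(x^2-1)(x^2-a)(x^2-b)$ have two moduli and an automorphism of order $4$, and their Jacobians are dense in a Picard modular surface for $\QQ(\sqrt{-1})$. The second alternative of Theorem \ref{thm.B} $(ii)$ also occurs, as one sees by fixing $a_3$ in \eqref{eq.curve} with $h=1$. We do not know the full list of cases in either alternative.

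If $\dim Z=1$ and $A$ is simple and H-dominated, Proposition \ref{prop.kernel} shows that the Kodaira--Spencer map has rank at least $g-1$. Our method says nothing further about such curves.
\end{remark}

\section*{Appendix. The curves $X_{f,a}$ and their monodromy}

The following facts are well known. For the monodromy compare \cite[Section 10.1]{KS99}.

\begin{proposition}\label{prop.app}
Let $f\in\CC[s]$ be squarefree of degree $2h\ge2$, and consider the family $y^2=f(s)(s-a)$ over the complement of the roots of $f$ in the $a$-line. Then
\begin{itemize}
\item[$\boldsymbol{(i)}$] the Jacobian of its geometric generic fibre is simple$;$
\item[$\boldsymbol{(ii)}$] its Kodaira--Spencer map $H^{1,0}\to H^{0,1}$ has rank at most $1$.
\end{itemize}
\end{proposition}
\begin{proof}
$(i)$ Join $a$ to the $2h$ roots of $f$ by arcs meeting only at $a$. Their preimages are loops $\delta_1,\dots,\delta_{2h}$ with $\delta_i\cdot\delta_j=\pm1$ for $i\ne j$. The complement of the arcs in $\PP^1$ is a disk containing the single branch point $\infty$, so its preimage is again a disk. Hence the $\delta_i$ form a basis of $H_1$.

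When $a$ turns around the $i$-th root, the monodromy is the square of the Dehn twist along $\delta_i$, namely $v\mapsto v\pm2(v\cdot\delta_i)\delta_i$. Let $W\subset H_1\otimes\QQ$ be a non-zero subspace stable under a finite index subgroup of the monodromy group. Then $W$ is stable under a positive power of each of these transformations. It is not orthogonal to all the $\delta_i$, so it contains one of them, and therefore all of them. This proves $(i)$.

$(ii)$ The forms $s^j\,ds/y$, $0\le j\le h-1$, are a basis of $H^{1,0}$. For $j\le h-2$ we have
\[
\frac{\partial}{\partial a}\left(\frac{(s-a)\,s^j\,ds}{y}\right)=-\frac12\,\frac{s^j\,ds}{y},
\]
which is holomorphic. So the Kodaira--Spencer map vanishes on a hyperplane.
\end{proof}

\end{document}
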